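# A short proof of Alexander's cube-root bounds for droplets in random cluster models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexander proved that a dual circuit conditioned to enclose area $l^2$ has average local roughness $O(l^{1/3}\log^{2/3}l)$, lies within $O(l^{2/3}\log^{1/3}l)$ of a Wulff curve, and has no bottlenecks above scale $\log l$. We give a short proof of the full theorem directly from its hypotheses. We also prove the power-law lower bound on connection probabilities that the original proof imports from another paper. Beyond standard facts, the only result we quote is Bonnesen's inequality.

## 1. The theorem

The droplet of [A1] lives on the dual lattice. We identify that lattice with $\mathbb Z^2$ and drop the word "dual". The primal origin becomes the face $o=[0,1]^2$. Let $P$ be a law on configurations of open and closed edges with the following properties.

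* **(H1)** $P$ is invariant under translations and $90^\circ$ rotation.
* **(H2)** *FKG.* Increasing events are positively correlated.
* **(H3)** *Bounded energy.* Given all other edges, each state of an edge has probability at least $p>0$.
* **(H4)** $G(x):=P(0\leftrightarrow x)$ decays exponentially.
* **(H5)** *Ratio weak mixing.* There are $C,c>0$ such that events $E,E'$ determined by edge sets $\mathcal E,\mathcal E'$ satisfy $|P(E\cap E')-P(E)P(E')|\le\sigma P(E)P(E')$ whenever $\sigma:=C\sum_{e\in\mathcal E,\,e'\in\mathcal E'}\exp(-c\,d(e,e'))<1$.
* **(H6)** *Near-Markov property.* Suppose a set of sites $V$ and its complement are both connected, and the set $\partial V$ of edges between them is finite. If $E$ is determined by the edges within $V$ and $E'$ by those within $V^c$, then, for a constant $C_0$,
$$P(E\cap E'\mid \partial V\text{ closed})\le C_0\,P(E\mid \partial V\text{ closed})\,P(E'\mid \partial V\text{ closed}).$$

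These follow from the hypotheses of [A1, Theorem 2.1]. In particular, "$\partial V$ closed" says that a primal circuit is open. They hold for the FK model with cluster weight at least $1$ and positive surface tension.

The surface tension $\tau(x)=-\lim_n n^{-1}\log G(nx)$ extends to a norm on $\mathbb R^2$. Write $W(X)$ for the $\tau$-perimeter of a convex body $X$. The Wulff shape $\mathcal K$ is the convex body of area $1$ whose support function is proportional to $\tau$. Put $w=W(\mathcal K)$.

A *region* is a connected finite union of closed faces; contact at a corner counts. A *droplet* is a region whose boundary edges are all open. The union of two intersecting droplets is a droplet. Let $D$ be the maximal droplet containing $o$, or $\emptyset$ if there is none. It has no holes, and its boundary $\Gamma$ is the exterior circuit $\Gamma_0$ of [A1]. With $\operatorname{Co}$ denoting convex hull and $d_H$ Hausdorff distance, set
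$$\mathrm{ALR}=\frac{|\operatorname{Co}\Gamma\setminus D|}{|\partial \operatorname{Co}\Gamma|},\qquad \mathrm{MLR}=\max_{x\in\Gamma}d(x,\partial\operatorname{Co}\Gamma),\qquad \Delta_A=\inf_z d_H\big(\partial\operatorname{Co}\Gamma,\ z+\sqrt A\,\partial\mathcal K\big).$$
A *$(q,r)$-bottleneck* is a pair of sites of $\Gamma$ that are joined by a lattice path of length at most $q$ inside $\Gamma$ and that divide $\Gamma$ into two arcs, each of diameter at least $r$.

**Theorem** ([A1, Theorem 2.1]). *Assume (H1)–(H6) and let $l=\sqrt A$. There is a constant $K$ such that, under $P(\,\cdot\mid |D|\ge A)$, the following hold with probability tending to $1$ as $A\to\infty$:*

*(a)* $\mathrm{ALR}\le K\,l^{1/3}(\log l)^{2/3}$;

*(b)* $\Delta_A\le K\,l^{2/3}(\log l)^{1/3}$;

*(c)* $\mathrm{MLR}\le K\,l^{2/3}(\log l)^{1/3}$;

*(d)* $\Gamma$ *has no $(q,r)$-bottleneck for any $r\ge 15q\ge K\log A$.*

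### Previous work

Alexander's proof builds on the skeleton method of [ACC, DKS]. Its main obstacle is that arcs of $\Gamma$ may come too close together for mixing to apply. He therefore cuts $\Gamma$ repeatedly at bottlenecks and controls all the resulting "descendants" by a many-parameter induction [A1, §5]. Parts (c) and (d) take substantial further work [A1, §6]. The lower bound on $P(|D|\ge A)$ rests on [A2].

Uzun and Alexander [UA] bounded MLR from below for Bernoulli percolation. For the FK model, Hammond [H] found the exact order $l^{1/3}(\log l)^{2/3}$ of MLR and proved regularity at logarithmic scale. His results are sharper than (c) for that model, but they occupy three papers and use Ornstein–Zernike theory [CIV]. I know of no proof of the theorem in the generality above other than Alexander's.

### What is new

The contribution is the proof. We establish (d) first, with a single cut.

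1. A pigeonhole argument shows that extra area is cheap, with no information on the shape of $D$ (Lemma 5). In [A1] the corresponding Proposition 6.1 is deduced from the shape estimates.
2. We first work along a sequence attaining $\liminf -A^{-1/2}\log P(|D|\ge A)$. Along such a sequence, splitting into two large droplets is automatically unfavourable. This removes the descendants and the induction.
3. Part (c) follows from (a) in one paragraph.
4. The cutting lemma used for (d), together with the chord theorem, also gives the half-plane bound needed from [A2].

The hull skeleton, the use of (H6) at a bottleneck, and Lemma 7 are ideas from [A1]. Shifting part of a configuration to gain area appears in [A1] and [H]. We use no result of those papers. We also do not need the assumption in [A1] that all conditional measures satisfy FKG.

## 2. Preliminaries

Constants $c,C>0$ depend only on $P$ and may change from line to line. Throughout, $l$ is large and
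$$\delta=l^{1/3}(\log l)^{2/3},\qquad m=\lceil (l/\log l)^{1/3}\rceil,\qquad\text{so that}\qquad m\log l\asymp l/m^2\asymp\delta .$$
Rectangles are closed and axis-parallel, with corners in $\mathbb Z^2$. The rectangle $Q^+$ is $Q$ enlarged by $1$ on each side. We write $B(z,\rho)=z+[-\rho,\rho]^2$. A path is *off* $Q$ if it uses no site of $Q$. An increasing event *occurs on* a subgraph if it still occurs after all other edges are closed.

**Standard estimates.** FKG and subadditivity give
$$G(x)G(y)\le G(x+y),\qquad G(x)\le e^{-\tau(x)},\qquad G(x)=e^{-\tau(x)-o(|x|)}.\tag{1}$$
Let $\kappa=\min_{|x|=1}\tau(x)$. Rotation invariance and the triangle inequality give $\kappa|x|\le\tau(x)\le\sqrt2\,\kappa|x|$.

For an integer $\rho\geq 1$, a site $z$ has a *$\rho$-arm* if $z\leftrightarrow\partial B(z,\rho)$. This has probability at most $8\rho e^{-\kappa\rho}$. In a droplet containing $o$, a site $z$ maximizing $|z|_\infty$ has a $|z|_\infty$-arm. Hence $D$ is almost surely well defined. Writing $F(a)=P(|D|\ge a)$, we also get
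$$P\big(D\not\subset B(0,t)\big)\le Ce^{-ct},\qquad F(a)\le Ce^{-c\sqrt a}.\tag{2}$$
By (H1), $F(a)$ is the probability that any given face lies in a droplet of area at least $a$.

We use (H3) and (H5) in the following forms.

* *Opening or closing a fixed edge set $Z$ costs at most $p^{-|Z|}$.* That is, the modified configuration lies in an event $E$ with probability at most $p^{-|Z|}P(E)$.
* *Mixing.* If one edge set has at most $N\geq 2$ elements and another lies at distance at least $C\log N$ from it, their joint law is within a factor $2$ of the product law.

**Topology.** The circuit $\Gamma$ may touch itself at a corner; such a site counts as two points of $\Gamma$. Since $\Gamma$ is the limit of the Jordan curves bounding thin neighbourhoods of $D$, it has their usual crossing property: two curves with interlaced endpoints on $\Gamma$ must meet if both run inside $\Gamma$ or both run outside it.

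A self-avoiding open path with both ends in $D$ stays in $D$. Otherwise part of it would close up with $\Gamma$ to form a larger droplet. Hence:

**(T)** If a curve $\psi\subset D$ joins two points of $\Gamma$, then every open path between the two resulting arcs meets $\psi$.

**Convex geometry.** We need two facts.

**(G1)** A convex body $X$ of diameter $O(l)$ has $O(m)$ extreme points whose hull is within Hausdorff distance $O(\delta)$ of $X$. This hull therefore has $\tau$-perimeter at least $W(X)-O(\delta)$.

To see this, cut $\partial X$ into at most $2m$ arcs, each of length $O(l/m)$ and turning by at most $2\pi/m$. Each arc is within $O(l/m^2)$ of its chord, and each cut point lies on a segment between two extreme points.

**(G2)** *Bonnesen's inequality for mixed area* (see [F] or [BLYZ]). Let $r_-$ be the largest $r$ such that $X$ contains a translate of $r\mathcal K$. Let $r_+$ be the smallest $r$ such that a translate of $r\mathcal K$ contains $X$. Then the mixed area $v=W(X)/w$ of $X$ and $\mathcal K$ satisfies
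$$(v-r_\pm)^2\le v^2-|X|.$$
In particular, $W(X)\ge w|X|^{1/2}$.

## 3. A cutting lemma and the lower bound

The next lemma is our only use of (H6).

**Lemma 1 (cutting).** *Fix a rectangle $Q$, a site $x$ and an edge set $Z$. Let $\mathcal C$ be the open cluster of $x$ off $Q$ (empty if $x\in Q$), and let $V$ be the component of $\mathbb Z^2\setminus\mathcal C$ containing $Q$. For increasing events $E$ and $E'$,*
$$P\big(E\text{ occurs on }\mathcal C,\ E'\text{ occurs on }V,\ \text{all open edges from }\mathcal C\text{ to }Q\text{ lie in }Z\big)\le C_0\,p^{-|Z|}P(E)P(E').$$

*Proof.* The case $x\in Q$ is trivial. Otherwise fix a possible value $\xi$ of $\mathcal C$ on which $E$ occurs. This fixes $V$. Let $J_\xi$ be the event that the full open cluster of $x$ is $\xi$. Closing the edges of $Z$ between $\xi$ and $Q$ shows that the contribution of $\xi$ is at most
$$p^{-|Z|}P(J_\xi,\ E'\text{ occurs on }V).$$
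Both $V$ and $V^c$ are connected. The event $J_\xi$ is the intersection of $\{\partial V\text{ closed}\}$ with an event determined within $V^c$. By (H6) and then FKG, the last probability is at most
$$C_0P(J_\xi)\,P(E'\text{ occurs on }V\mid\partial V\text{ closed})\le C_0P(J_\xi)P(E').$$
The events $J_\xi$ are disjoint and contained in $E$, so summing over $\xi$ finishes the proof. ∎

The following bound is due to Alexander [A2]. We prove it by cutting paths and reordering the pieces. Step 2 follows Burago's halving idea for periodic metrics [B], and Step 3 is the classical cyclic shift of a bridge at its minimum.

**Proposition 2.** *Let $x\in\mathbb Z^2\setminus\{0\}$, let $\nu$ be a unit normal to $x$, and let $H=\{y:y\cdot\nu\ge-1\}$. Then*
$$P(0\leftrightarrow x\text{ in }H)\ge(2|x|)^{-C}e^{-\tau(x)}.$$

*Proof.* Any two sites are joined by a shortest lattice path that stays within distance $1$ of the segment between them. So by (H3) we may assume that $n=|x|$ is large.

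*Step 1: one cut.* Fix sites $a,b,z$, and let $Q=B(z,\rho)$ with $\rho$ a large integer. If $a\notin Q$ and $a\leftrightarrow z$, then $z$ has a $\lfloor\rho/2\rfloor$-arm. By mixing,
$$P(a\leftrightarrow z,\ a\leftrightarrow b\text{ off }Q)\le e^{-c\rho}G(b-a).\tag{3}$$

Suppose instead that $a\leftrightarrow z\leftrightarrow b$ but $a$ and $b$ are not connected off $Q$. Apply Lemma 1 to the cluster $\mathcal C$ of $a$, with $Z$ the set of all edges leaving $Q$. The event $\{a\leftrightarrow Q^+\}$ occurs on $\mathcal C$, and $\{b\leftrightarrow Q^+\}$ occurs on $V$. Extending a path from $Q^+$ to $z$ costs at most $e^{C\rho}$. Hence
$$P(a\leftrightarrow z\leftrightarrow b)\le e^{C\rho}G(z-a)G(b-z)+e^{-c\rho}G(b-a).\tag{4}$$

*Step 2: halving.* Every lattice path $\gamma$ from $0$ to $2x$ contains two sites $z$ and $z+x$. This is the chord theorem, and we recall Hopf's argument [Ho]. If it failed, the connected set $\gamma\cup(\gamma+2x)$ would avoid $\gamma+x$. This set lies in the narrowest strip parallel to $x$ that contains $\gamma+x$, and it extends beyond $\gamma+x$ in both directions. That is impossible, since $\gamma+x$ touches both sides of the strip.

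Suppose $0,z,z+x,2x$ are all connected, and cut at $z$ as in Step 1, with $a=0$ and $b=2x$. Outside the event in (3), there are two cases.

* If $z+x\in\mathcal C$, Lemma 1 gives the bound $e^{C\rho}G(z+x)G(2x-z)$. By (1), this is at most $e^{C\rho}G(3x)\le e^{C\rho}G(x)^2$.
* If $z+x\notin\mathcal C$, both $z+x$ and $2x$ are connected to $Q^+$ on $V$. Lemma 1 gives the bound $e^{C\rho}G(z)P(z\leftrightarrow z+x\leftrightarrow 2x)$. By (4) with another radius $\rho'$, and by (1), this is at most $e^{C\rho}\big[e^{C\rho'}G(x)^2+e^{-c\rho'}G(2x)\big]$.

Take $\rho$, and then $\rho'$, to be large multiples of $\lceil\log n\rceil$. The four sites are then connected with probability at most $n^CG(x)^2+n^{-5}G(2x)$. Sum over $|z|\le n^2$. The remaining $z$ contribute at most $\sum_{|z|>n^2}G(z)=o(G(2x))$. We obtain $G(2x)\le|x|^CG(x)^2$ for all large $x$. Iterating,
$$e^{-\tau(x)}=\lim_k G(2^kx)^{2^{-k}}\le G(x)\prod_{j\ge0}(2^jn)^{C2^{-j-1}}=(2n)^CG(x).$$

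*Step 3: the half-plane.* On an open path from $0$ to $x$, let $z$ minimize $z\cdot\nu$. Cut at $z$ as in Step 1. Both pieces, and their extensions to $z$, stay in $z+H$. So the contribution of $z$ to $G(x)$ is at most
$$e^{C\rho}\,P(0\leftrightarrow z\text{ in }z+H)\,P(z\leftrightarrow x\text{ in }z+H)+e^{-c\rho}G(x).$$
Translate the first event by $x-z$ and the second by $-z$. They become $\{x-z\leftrightarrow x\text{ in }H\}$ and $\{0\leftrightarrow x-z\text{ in }H\}$. By FKG, the product of their probabilities is at most $P(0\leftrightarrow x\text{ in }H)$. Choosing $\rho$ and summing over $z$ as before gives $G(x)\le n^CP(0\leftrightarrow x\text{ in }H)$. ∎

**Corollary 3.** *Let $\Pi$ be a convex polygon with $k$ vertices in $\mathbb Z^2$ and diameter at most $l^2$. Let $Y\subset\Pi$ be a convex set at distance at least $3$ from $\partial\Pi$. Then some droplet contains $Y$ with probability at least $l^{-Ck}e^{-W(\Pi)}$. Consequently,*
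$$F(A)\ge e^{-wl-C\delta}.\tag{5}$$

*Proof.* Join consecutive vertices in the outward half-planes of Proposition 2, and apply FKG. The resulting closed walk of open edges winds once around every face meeting $Y$. Each such face therefore lies in a droplet, and the union of these droplets is a droplet.

For (5), apply (G1) to $(l+C_1\delta)\mathcal K$, round the vertices to $\mathbb Z^2$, and let $\Pi$ be their hull. If $C_1$ is large, we may take $Y=l\mathcal K$. Here $k=O(m)$ and $W(\Pi)\le wl+O(\delta)$. ∎

## 4. Extra area is cheap

Let $R=\lceil K_0\log l\rceil$. Choose $K_0$ so large that $e^{\kappa R/2}\ge l^5$ and that mixing applies at distance $R$ to sets of $l^5$ edges. Cover the plane by a grid of closed $R\times R$ *tiles*. A tile is *busy* if one of its sites has an $R$-arm. When $|D|\ge A$, every tile meeting the open cluster of $\Gamma$ is busy.

For a constant $M$, call a configuration *typical* if

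* $|D|\ge A$ and $D\subset B(0,Ml)$, and
* every $s\times s$ block of tiles in $B(0,l^2)$ contains at most $Ms$ busy tiles.

**Lemma 4.** *If $M$ is large, then $P(\text{typical})=(1-o(1))F(A)$.*

*Proof.* The condition $D\subset B(0,Ml)$ is handled by (2) and (5).

Fix a block with more than $Ms$ busy tiles. Then $j=\lceil Ms/16\rceil$ of them have the same grid coordinates modulo $4$. The events that these tiles are busy depend on edge sets at mutual distance at least $R$. By mixing and a union bound, this has probability at most
$$\big(4l^4\cdot2\cdot(R+1)^2\cdot 8Re^{-\kappa R}\big)^j\le e^{-\kappa MsR/32}.$$

Let $Q$ be the block enlarged by $2R$ on each side. Let $E$ be the event that $|D|\ge A$ after the edges along $\partial Q$ are opened. This event contains $\{|D|\ge A\}$, does not depend on the edges inside $Q$, and has probability at most $p^{-20sR}F(A)$. By mixing, the probability that $|D|\ge A$ and the block has too many busy tiles is at most
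$$2p^{-20sR}e^{-\kappa MsR/32}F(A)\le l^{-10}F(A)$$
for large $M$. There are $O(l^6)$ blocks. ∎

Fix such an $M$.

**Lemma 5.** *For large $A$ and all $b\ge0$, we have $F(A+b)\ge l^{-C}e^{-Cb/l}F(A)$.*

*Proof.* In a typical configuration, $\Gamma$ meets at most $Cl/R$ tiles. So at most $Cl/(kR)$ columns of tiles contain more than $k$ tiles meeting $\Gamma$. Each column contains area at most $2MlR$ of $D$. If $k$ is a large constant, these columns together contain area at most $A/2$ of $D$. Since $D$ meets $O(l/R)$ columns, some other column contains area at least $clR$ of $D$. Let $T$ be the union of the tiles of that column that meet $\Gamma$; there are at most $k$ of them.

Inside this column, the region $D\cup T$ is a union of whole tiles, of total height at least $cl$. For an integer $t\ge0$, stretch the column horizontally to width $R+t$, and move everything on its right by $t$. Let $T'$ be the image of $T$. The image of $D\cup T$ is a region of area at least $A+clt$ containing $T'$. Its boundary is covered by

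* the part of $\Gamma$ to the left of the column,
* the translated part of $\Gamma$ to the right of the column, and
* $\partial T'$, which has at most $k(4R+2t)$ edges.

Fix one of the $l^C$ possible values of $T$. Let $\mathcal E_-$ and $\mathcal E_+$ be the edges of $B(0,Ml)$ in the closed half-planes on either side of the column. By mixing and (H1), the configurations on $(\mathcal E_-,\mathcal E_+)$ and on $(\mathcal E_-,\mathcal E_++(t,0))$ both have laws within a factor $2$ of the same product law. So the translation costs a factor $4$. Opening $\partial T'$ then gives
$$\tfrac12F(A)\le l^C\cdot4p^{-k(4R+2t)}F(A+clt).$$
Take $t=\lceil b/(cl)\rceil$. ∎

## 5. No bottlenecks

Let
$$\lambda=\liminf_{a\to\infty}\,-a^{-1/2}\log F(a).$$
By (2) and (5), $0<\lambda\le w$. Call a sequence of areas $A\to\infty$ *optimal* if $F(A)=e^{-\lambda l+o(l)}$ along it. Optimal sequences exist by definition. In Section 7 we will see that every sequence is optimal.

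For large $A$ along an optimal sequence,
$$F(A-a)\,F(a)^{5/12}\le l^CF(A)\qquad(1\le a\le A/2).\tag{6}$$
Indeed, if $a\le\eta A$ with $\eta$ a small constant, this follows from Lemma 5 and (2), because $a/l\le\sqrt\eta\sqrt a$. If $a\ge\eta A$, the definition of $\lambda$ bounds the left side by
$$\exp\big(-\lambda\sqrt{A-a}-\tfrac5{12}\lambda\sqrt a+o(l)\big).$$
By concavity, $\sqrt{A-a}+(\sqrt2-1)\sqrt a\ge l$ on $[0,A/2]$. Since $\frac5{12}>\sqrt2-1$, the bound is at most $e^{-\lambda l-cl}\le F(A)$.

A *$q$-neck* is a curve in $D$, possibly a single point, such that

* it lies in a rectangle whose width plus height is at most $q$, and
* its endpoints divide $\Gamma$ into two arcs, each of diameter at least $15q$.

A $(q,r)$-bottleneck with $r\ge15q$ gives a $\lfloor q\rfloor$-neck.

**Proposition 6.** *There is a constant $K_1\geq 2000$ such that, along every optimal sequence,*
$$P\big(\text{typical, and there is a }q\text{-neck for some integer }q\ge K_1R\big)=o(F(A)).$$

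*Proof.* Consider a typical configuration with a $q$-neck, where $q\ge2000R$. Necessarily $q=O(l)$. Let $Q_0$ be the rectangle containing the neck. It has diameter at most $q$, so the two arcs contain sites $x_1$ and $x_2$, respectively, at distance at least $7q$ from $Q_0$.

*Step 1: a cheap place to cut.* Enlarge $Q_0$ on each side by $2jR$, for $1\le j\le q/(2000R)$. The boundaries of these rectangles meet disjoint sets of tiles. All these tiles lie in a block with at most $2Mq/R$ busy tiles. So for one of the rectangles, $Q$, the boundary meets at most $8000M$ busy tiles.

Let $Z$ be the set of edges leaving $Q$ from sites of those busy tiles. Then $|Z|\le CR$, and $Z$ contains every open edge that leaves $Q$ and is connected to $\Gamma$. The pair $(Q,Z)$ has at most $l^C$ possible values. Moreover,
$$d(x_i,Q)\ge6.99\,q,\qquad W(Q)\le\sqrt2\,\kappa\cdot2.008\,q\le2.84\,\kappa q.$$

Let $S(a)$ be the increasing event that some region of area at least $a$ contains $Q$ and has all its boundary edges open, except possibly those with an endpoint in $Q$. The union of such a region with a droplet containing $Q^+$ is a droplet. So FKG and Corollary 3 give
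$$P(S(a))\le l^Ce^{2.84\kappa q}F(a).\tag{7}$$

*Step 2: dividing the area.* By (T), the clusters $\mathcal C_1,\mathcal C_2$ of $x_1,x_2$ off $Q$ are distinct. Split $\Gamma$ into its excursions from $Q$ and its edges in $Q$. To each excursion $\gamma$, associate the region obtained by filling the holes of $Q\cup\gamma$.

These regions cover $D$. Indeed, close each excursion up inside $Q$. The winding numbers of the resulting loops about any face of $D$ outside $Q$ sum to $\pm1$, so one of them is nonzero.

Let $U_i$ be the union of the regions of the excursions running through $\mathcal C_i$. Relabel so that $|U_1|\le|U_2|$. Let $U'$ be the union of the regions of all excursions not running through $\mathcal C_1$. Then $|U'|\ge A-|U_1|$, and also $|U'|\ge|U_2|\geq|U_1|$. With $a=\min(|U_1|,A/2)$, we therefore have $|U_1|\ge a$ and $|U'|\ge A-a$.

In the notation of Lemma 1 with $x=x_1$, this shows that $S(a)\cap\{x_1\leftrightarrow Q^+\}$ occurs on $\mathcal C_1$. The other excursions avoid $\mathcal C_1$ and are attached to $Q$, so $S(A-a)$ occurs on $V$.

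*Step 3: the cost.* There are at most $l^C$ choices of $(Q,Z,x_1,a)$. For each of them, $P(x_1\leftrightarrow Q^+)\le l^Ce^{-6.99\kappa q}$. Apply Lemma 1, then (7), and bound a minimum by a weighted geometric mean. The probability of a typical configuration with a $q$-neck is at most
$$l^C\,\big[e^{2.84\kappa q}F(a)\big]^{5/12}\,\big[e^{-6.99\kappa q}\big]^{7/12}\;e^{2.84\kappa q}F(A-a),$$
maximized over $1\le a\le A/2$. We have $\frac7{12}\cdot6.99-\frac{17}{12}\cdot2.84>\frac1{20}$. So by (6), the bound is at most $l^Ce^{-\kappa q/20}F(A)$. Sum over $q\ge K_1R$, with $K_1$ large. ∎

## 6. The perimeter of the convex hull

The next lemma and its proof are a special case of [A1, Lemma 3.2].

**Lemma 7.** *Fix sites $x_i,x_i'$ for $i\le k$. Let $E$ be the event that there are open paths in $B(0,Ml)$ from $x_i$ to $x_i'$ at mutual sup-norm distance at least $6R$. Then $P(E)\le2^{k+1}\prod_iG(x_i'-x_i)$.*

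*Proof.* Fix $z\in B(0,2Ml)$. By mixing, the probability that $z$ has an $R$-arm and $E$ occurs off $B(z,2R)$ is at most $16Re^{-\kappa R}P(E)$. So with probability at least $P(E)/2$, the event $E$ occurs and there is no such $z$.

In that case, the cluster of each path contains no site at sup-norm distance exactly $2R+1$ from the path, since that site would be such a $z$. The $k$ clusters therefore stay within $2R$ of their paths, and are at mutual distance at least $2R$. Sum over the possible values of these clusters, applying mixing to one cluster at a time. ∎

Put $q_0=\lceil K_1R\rceil$. Call a configuration *regular* if it is typical and has no $q_0$-neck.

**Proposition 8.** *For large $A$ and all $t$, we have $P(\text{regular},\ W(\operatorname{Co}\Gamma)\ge t)\le e^{-t+C\delta}$.*

*Proof.* Apply (G1) to $\operatorname{Co}\Gamma$. List the resulting extreme points $y_1,\dots,y_k$ in their order along $\Gamma$, and set $y_{k+1}=y_1$. Then $k=O(m)$ and
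$$\sum_i\tau(y_{i+1}-y_i)\ge t-C\delta.$$
Let $\gamma_i$ be the arc of $\Gamma$ from $y_i$ to $y_{i+1}$, and let $\gamma_i'$ be the complementary closed arc.

*Claim: if $u\in\gamma_i$ is within sup-norm distance $6R$ of some $v\in\gamma_i'$, then $u$ is within $16q_0$ of $y_i$ or $y_{i+1}$.*

On the segment $[u,v]$, let $u'$ be the last point of $\gamma_i$. Let $v'$ be the first point of $\gamma_i'$ at or after $u'$. The open segment $(u',v')$ misses $\Gamma$. It cannot run outside $\Gamma$. If it did, it would cross the curve formed by two rays leaving $\operatorname{Co}\Gamma$ at $y_i$ and $y_{i+1}$, whereas it lies in $\operatorname{Co}\Gamma$.

Hence $[u',v']\subset D$. This segment is not a $q_0$-neck, so one of the two arcs from $u'$ to $v'$ has diameter less than $15q_0$. That arc contains $y_i$ or $y_{i+1}$, which proves the claim.

Whenever $|y_{i+1}-y_i|>40q_0$, choose a subpath of $\gamma_i$ that starts within $17q_0$ of $y_i$, ends within $17q_0$ of $y_{i+1}$, and stays farther than $16q_0$ from both. By the claim, these subpaths are at mutual sup-norm distance at least $6R$. Their endpoints $x_i,x_i'$ satisfy
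$$\sum_i\tau(x_i'-x_i)\ge t-C\delta-Cmq_0\ge t-C'\delta.$$
There are at most $l^{Cm}\le e^{C'\delta}$ choices of endpoints. Lemma 7 and (1) finish the proof. ∎

## 7. Proof of the theorem

**Part (d).** Take an optimal sequence. By Lemma 4 and Proposition 6, $P(\text{regular})=(1-o(1))F(A)$ along it. By (G2), $W(\operatorname{Co}\Gamma)\ge wl$ whenever $|D|\ge A$. So Proposition 8 gives $F(A)\le2e^{-wl+C\delta}$ along this sequence, and thus $\lambda=w$.

By (5) and the definition of $\lambda$, it follows that $-l^{-1}\log F(A)\to\lambda$ as $A\to\infty$. Every sequence is therefore optimal, and Lemma 4 and Proposition 6 prove (d).

**Parts (a) and (b).** Compare Proposition 8 with (5). With conditional probability tending to $1$, the quantity $v=W(\operatorname{Co}\Gamma)/w$ satisfies $l\le v\le l+C\delta$. Then (G2) gives
$$|\operatorname{Co}\Gamma\setminus D|\le v^2-l^2\le C_2\,l\delta,\qquad |r_\pm-l|\le C\sqrt{l\delta}.\tag{8}$$
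Since $|\partial\operatorname{Co}\Gamma|\ge l$, the first bound proves (a).

Next, choose $z,z'$ with $z+r_-\mathcal K\subset\operatorname{Co}\Gamma\subset z'+r_+\mathcal K$. These inclusions force $z-z'\in(r_+-r_-)\mathcal K$. So $\operatorname{Co}\Gamma$ lies between the two bodies $z+(l\pm C\sqrt{l\delta})\mathcal K$. Since $\sqrt{l\delta}=l^{2/3}(\log l)^{1/3}$, this proves (b).

**Part (c).** Fix a small $\varepsilon>0$ and let $h=\lceil (C_2l\delta/\varepsilon)^{1/2}\rceil$. Suppose that the configuration is typical, that (8) holds, and that some site $z\in\Gamma$ is at distance at least $4h$ from $\partial\operatorname{Co}\Gamma$.

For $h<j\le2h$, let $Z_j$ be the set of edges along $\partial B(z,j)$ whose outer face is not in $D$. These outer faces are all distinct and lie in $\operatorname{Co}\Gamma$. By (8) there are at most $\varepsilon h^2$ of them, so $|Z_j|\le\varepsilon h$ for some $j$. Two events then occur:

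* Some region of area at least $A$ contains $o$ and $B(z,j)$, and all its boundary edges outside $Z_j$ are open. The region $D\cup B(z,j)$ is an example.
* The site $z$ has an $\lfloor h/2\rfloor$-arm.

For fixed $(z,j,Z_j)$, the first event does not depend on the edges inside $B(z,j)$, and it has probability at most $p^{-\varepsilon h}F(A)$. There are at most $l^C(16e/\varepsilon)^{\varepsilon h}$ choices of $(z,j,Z_j)$. By mixing, the total probability is at most
$$l^C\Big(\frac{16e}{p\varepsilon}\Big)^{\varepsilon h}e^{-\kappa h/2}F(A),$$
which is $o(F(A))$ if $\varepsilon$ is small. Hence $\mathrm{MLR}\le4h+1$ with conditional probability tending to $1$. This proves (c) and completes the proof of the theorem. ∎
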